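# Exact asymptotics of outlier hypothesis testing and the price of universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou, Wei and Hero determined the optimal worst-case error probability in outlier hypothesis testing, at a fixed false reject probability, up to a polynomial factor in the sequence length $n$. We determine the polynomial factor for any number of outliers. For one outlier, a permutation test attains it without knowing either distribution, while their test in general does not. For one outlier and non-lattice distributions, we then determine the optimal error up to a factor $1+o(1)$. Finally, we compute the exact constant that is lost when one test must serve all distributions.

## 1. The problem and previous results

We observe $M\ge3$ independent rows, each consisting of $n$ i.i.d. symbols from an alphabet of size $k\ge2$. Fix $1\le T<M/2$, and let $\mathcal S$ be the family of nonempty subsets of $[M]$ of size at most $T$. Under hypothesis $\mathrm H_B$, $B\in\mathcal S$, the rows outside $B$ share a law and the rows in $B$ have arbitrary laws. Under the null hypothesis all rows share a law.

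A test $\phi$, possibly randomized, either outputs a set in $\mathcal S$ or *rejects* (declares that there is no outlier). Let $\operatorname{err}(\phi)$ be the supremum, over all hypotheses and all laws, of two probabilities: misclassification (outputting a wrong set) and false alarm (not rejecting under the null).

Let $\theta=(P,A_1,\dots,A_T)$ consist of a nominal law $P$ and outlier laws $A_b\ne P$, all of full support. Let $\zeta(\phi|\theta)$ be the probability of rejection under these laws, maximized over the positions of the $T$ outliers. Fix $\varepsilon\in(0,1)$. The generalized Neyman–Pearson problem of [1] is to find
$$\beta_n^*(\theta)=\inf\{\operatorname{err}(\phi):\zeta(\phi|\theta)\le\varepsilon\}.$$
The case of between $1$ and $T-1$ true outliers is degenerate. The data law then belongs to two hypotheses, so every test rejects with probability at least $1-2\operatorname{err}(\phi)$.

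**Notation.** For an array $\mathbf Q=(Q_1,\dots,Q_M)$ of distributions, let $\bar Q_I$ be the average of the rows in $I$, and put
$$\Gamma_I(\mathbf Q)=\sum_{l\in I}D(Q_l\|\bar Q_I),\qquad G_C=\Gamma_{[M]\setminus C}.$$
Usually $\mathbf Q$ is the array of empirical distributions. Place the outliers at $B=\{1,\dots,T\}$, and write $\mathbf P=\mathbf P(\theta)$ for the true array and $\mathbb P$ for the data law. Put $G=\min_{C\ne B}G_C(\mathbf P)>0$, and call the minimizing sets *active*.

Let $\mathcal E$ be the space of real arrays with zero row sums, with the Euclidean structure $|\xi|^2=\sum_{l,x}\xi_l(x)^2/P_l(x)$. We write $\|\cdot\|$ for the unweighted norm. The vector $\xi_n=\sqrt n(\mathbf Q-\mathbf P)$ converges in law to a standard Gaussian vector $\xi$ in $\mathcal E$.

Let $\mathbb Q_C$ be the law obtained from $\mathbb P$ by giving every row outside $C$ the law $R_C=\bar P_{[M]\setminus C}$. It belongs to $\mathrm H_C$, and
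$$S_C:=\log\frac{d\mathbb P}{d\mathbb Q_C}=nG_C(\mathbf P)+\sqrt n\,\ell_C(\xi_n),\qquad \ell_C(\xi)=\sum_{l\notin C}\sum_x\xi_l(x)\log\frac{P_l(x)}{R_C(x)}.$$
The functional $\ell_C$ is the derivative of $G_C$ at $\mathbf P$. Put $S=\min S_C$ and $Z(\xi)=\min\ell_C(\xi)$, both minima being over active $C$. Let $F$ be the distribution function of $Z(\xi)$, and define $L$ by $F(L)=\varepsilon$. Positive constants $c$ may change from line to line, but never depend on $n$ or on the error level $\beta$.

**Previous results.** The model is due to Li, Nitinawarat and Veeravalli [2]. Building on [3,4], Zhou, Wei and Hero [1, Theorems 1, 2, 4, 5] proved bounds that give
$$\log(1/\beta_n^*)=nG+\sqrt nL+O(\log n).\tag{1}$$
Their test $\psi_{n,\lambda}$ outputs the unique minimizer of $G_C(\mathbf Q)$ if the second smallest value exceeds $\lambda$, and rejects otherwise.

To my knowledge, (1) is the sharpest known result for this problem. Recent work treats error exponents with many outliers [5] and second-order terms for two-sample tests [6]. Finer expansions are known in other settings:

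- two simple hypotheses, up to $o(1)$ in the non-lattice case (Strassen [7]);
- a known null against finitely many alternatives [8], or against an exponential family [9];
- polynomial prefactors for a known null with training data for the alternative [10], and for two separated convex classes [11].

These do not cover the present problem, where all hypotheses are composite and they overlap.

## 2. New results

### The logarithmic term

Section 3 defines a permutation test $\phi^{\rm perm}_{n,\beta}$ that uses no knowledge of $\theta$ or $\varepsilon$. Consider the following condition.

**(U)** For each active $C$, the outliers in $B\setminus C$ share a law.

It always holds if $T=1$, and more generally if all outliers share a law.

**Theorem 1.** For $\beta\in(0,1)$ put $z_n(\beta)=\big(\log(1/\beta)-nG-\tfrac12\log n\big)/\sqrt n$.

(a) Every test with $\operatorname{err}(\phi)\le\beta$ has $\zeta(\phi|\theta)\ge F(z_n(\beta))-c/\sqrt n$.

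(b) For all $n$ and $\beta$, $\operatorname{err}(\phi^{\rm perm}_{n,\beta})\le\beta$. Under (U), $\zeta(\phi^{\rm perm}_{n,\beta}|\theta)\le F(z_n(\beta))+c/\sqrt n$.

(c) Without (U), a test depending on $\theta$ satisfies both bounds in (b).

Consequently, for every $T$ and every $\theta$,
$$\log(1/\beta_n^*)=nG+\sqrt nL+\tfrac12\log n+O(1).$$

**Proposition 1.** Let $T=1$ and $d=(M-2)(k-1)$. For large $n$, every threshold $\lambda$ with $\zeta(\psi_{n,\lambda}|\theta)\le\varepsilon$ satisfies
$$\operatorname{err}(\psi_{n,\lambda})\ge c^{-1}n^{(d-1)/2}\beta_n^*(\theta).$$

Thus the test of [1] loses a power of $n$ whenever $(M,k)\ne(3,2)$.

### The constant term

Now let $T=1$, $\theta=(P,A)$, $m=M-1$ and $R=(A+(m-1)P)/m$. We identify singletons with indices. Every $j\in\{2,\dots,M\}$ is active.

Put $\imath_l=\log(P_l/R)$, and let $v_l>0$ and $\tau_l$ be its variance and third central moment under $P_l$. The variables $N_l(\xi)=\sum_x\xi_l(x)\imath_l(x)$ are independent centered Gaussians with variances $v_l$, and $\ell_j=\sum_{l\ne j}N_l$.

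Let $J(\xi)$ be the least index minimizing $\ell_j(\xi)$, and let $f=F'(L)>0$. Write $\mathbb P_*$ and $\mathbb E_*$ for probability and expectation given $Z=L$. Under $\mathbb P_*$, the index $J$ is uniform on $\{2,\dots,M\}$. Given $J=j$, the vector $\xi$ has density proportional to $e^{-|\xi|^2/2}$ on the convex face
$$\mathcal F_j=\{\ell_j=L,\ \ell_i>L\text{ for all }i\ne1,j\}.$$

Let $\mathcal H$ be the space of pairs $(a,b)$ of zero-sum vectors, with
$$|(a,b)|^2=\sum_x\frac{a(x)^2}{P(x)}+m\sum_x\frac{b(x)^2}{R(x)}.$$
Define $U_j\xi=(\xi_j,\frac1m\sum_{l\ne j}\xi_l)$ and $U\xi=U_{J(\xi)}\xi$. Set
$$\mu=\mathbb E_*U\xi,\qquad \kappa=\mathbb E_*\sum_{l\ne J}\frac{\tau_l(N_l^2-v_l)}{6v_l^2},$$
$$\Psi_n(\theta)=nG+\sqrt nL+\tfrac12\log n+\kappa-\log f-\tfrac12|\mu|^2 .$$

Call $\theta$ *non-lattice* if the differences $\imath_l(x)-\imath_l(y)$, $l\in\{1,2\}$, do not all lie in one lattice $\delta\mathbb Z$. Almost every $\theta$ is non-lattice. Indeed, for fixed $x\ne y$ the two differences are analytic in $\theta$. They are linearly independent, as one sees by letting $A(x)\to0$ or $P(x)\to0$. So each nontrivial integer relation between them holds only on a null set.

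**Theorem 2.** Let $T=1$. If $\theta$ is non-lattice and $\theta_n\to\theta$ (for example, $\theta_n=\theta$), then
$$\log(1/\beta_n^*(\theta_n))=\Psi_n(\theta_n)+o(1).$$

### The price of universality

The test attaining Theorem 2 is tuned to $\theta_n$. Consider instead one family $(\phi_{n,\beta})$ with $\operatorname{err}(\phi_{n,\beta})\le\beta$ for all $n$ and $\beta$. Say that it has *regret at most $\rho$ at $\theta$* if $\zeta(\phi_{n,\beta_n}|\theta_n)\le\varepsilon$ for all large $n$ whenever
$$\theta_n=\theta+O(n^{-1/2})\quad\text{and}\quad\limsup_n\,[\log(1/\beta_n)-\Psi_n(\theta_n)]<-\rho .$$
As in Hájek–Le Cam theory, the perturbations of $\theta$ remove the advantage of tuning a test to one point.

Let $\mathcal E_1\subset\mathcal E$ consist of the arrays $(a,p,\dots,p)$. All the $\ell_j$ agree on $\mathcal E_1$. So do the $U_j$, and they are injective there. Let $\mathcal E_0=\mathcal E_1\cap\ker\ell_2$, which has dimension $r=2k-3$. Let $\sigma_1,\dots,\sigma_r$ be the singular values of $U:\mathcal E_0\to\mathcal H$.

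In $\mathcal E$, the superscripts $\parallel$ and $\perp$ denote orthogonal projection onto $\mathcal E_0$ and its complement. In $\mathcal H$ they refer to $U\mathcal E_0$ and its complement. Put
$$\Pi(\theta)=\frac12\sum_{i=1}^r(\sigma_i^2-1-\log\sigma_i^2)+\frac12\,\mathbb E_*\big|(U(\xi^\perp)-\mu)^\parallel\big|^2 .$$

**Theorem 3.** Let $T=1$. Then $0<\Pi(\theta)<\infty$, and the following hold.

(a) If a family has regret at most $\rho$ at a non-lattice $\theta$, then $\rho\ge\Pi(\theta)$.

(b) There is one family, depending only on $M$, $k$ and $\varepsilon$, that has regret at most $\Pi(\theta)$ at almost every $\theta$.

For lattice pairs and for $T>1$, we do not determine the constant term.

### Standard tools

We use three standard results.

1. **Berry–Esseen [12].** For bounded i.i.d. vectors with nonsingular covariance, the law of the normalized sum differs from its Gaussian limit by at most $c/\sqrt n$ on every convex set. The constant depends only on the dimension and the standardized third absolute moment.
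2. **Prékopa [13].** Marginals of log-concave functions are log-concave.
3. **Extended continuous mapping [14, Theorem 18.11].** Suppose $X_n\Rightarrow X$, and for almost every value $x$ of $X$ we have $g_n(x_n)\to g(x)$ whenever $x_n\to x$, also along subsequences. Then $g_n(X_n)\Rightarrow g(X)$.

## 3. The permutation test

The construction combines two classical devices, conditioning on a sufficient statistic and intersection–union testing [15].

A *$C$-fibre* is a set of arrays with prescribed rows in $C$ and a prescribed average of the other rows. Under every law in $\mathrm H_C$, the conditional probability of an empirical array $\mathbf Q$ given its fibre is
$$\pi_C(\mathbf Q)=\prod_{l\notin C}\binom{n}{nQ_l}\Big/\binom{(M-|C|)n}{n\sum_{l\notin C}Q_l}.$$
Put $d=(M-|C|-1)(k-1)$. The usual bounds on multinomial coefficients and Stirling's formula give
$$\pi_C(\mathbf Q)\le(n+1)^ce^{-nG_C(\mathbf Q)},\qquad \pi_C(\mathbf Q)\asymp n^{-d/2}e^{-nG_C(\mathbf Q)}.\tag{2}$$
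The first bound always holds. The second holds uniformly when the entries of $\mathbf Q$ are bounded away from zero.

For a statistic $W$, let $p_C[W](\mathbf Q)$ be the sum of $\pi_C(\mathbf Q')$ over the $\mathbf Q'$ in the fibre of $\mathbf Q$ with $W(\mathbf Q')\ge W(\mathbf Q)$. On each fibre, the event $p_C[W]\le a$ has conditional probability at most $a$.

**The test.** For distinct $B,C\in\mathcal S$ put $V_{BC}=G_B+\Gamma_{B\setminus C}$, with $\Gamma_\emptyset=0$. Say that $B$ *beats* $C$ if
$$\min\{p_C[G_C-V_{BC}],\ p_C[G_C]\}\le\frac{\beta}{2|\mathcal S|}.$$
The test $\phi^{\rm perm}_{n,\beta}$ outputs the first set that beats all the others, and rejects if there is none. Its rejection region is invariant under row permutations and shrinks as $\beta$ increases. For $T=1$, the first statistic is $G_j-G_i$, the generalized log-likelihood ratio used in [2].

Under $\mathrm H_C$, a given $B$ beats $C$ with probability at most $\beta/|\mathcal S|$. The null is contained in every $\mathrm H_C$. A union bound therefore gives $\operatorname{err}(\phi^{\rm perm}_{n,\beta})\le\beta$. This argument works for any choice of the functions $V_{BC}$.

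From now on $B$ is again the true set.

**Lemma 1.** Let $C\ne B$. Let $V\ge0$ be smooth near $\mathbf P$ with $V(\mathbf P)=0$, and suppose that
$$\|\mathbf Q-\mathbf Q'\|^2\le c_0\,(V(\mathbf Q)+V(\mathbf Q'))\quad\text{whenever }\mathbf Q,\mathbf Q'\text{ lie in one $C$-fibre}.\tag{3}$$
Put $W=G_C-V$. Then $p_C[W](\mathbf Q)\le cn^{-1/2}e^{-nW(\mathbf Q)}$ for all empirical arrays $\mathbf Q$ in a fixed neighbourhood of $\mathbf P$.

*Proof.* Choose rows $i,i'\notin C$ and symbols $x,y$ with $P_i(x)P_{i'}(y)>P_i(y)P_{i'}(x)$. Let $\mathbf v$ be the array with row $i$ equal to $\delta_x-\delta_y$, row $i'$ equal to its negative, and all other rows zero. Then $\ell_C(\mathbf v)>0$, while $V$ has zero derivative at $\mathbf P$. Hence, on a ball $\mathcal N$ of some radius $2\delta$ about $\mathbf P$, the entries are bounded away from zero and $\partial_{\mathbf v}W\ge\gamma>0$.

Suppose that $\|\mathbf Q-\mathbf P\|\le\delta$ and $c_0V(\mathbf Q)\le\delta^2/2$. By (3), each $\mathbf Q'\notin\mathcal N$ in the fibre has $V(\mathbf Q')\ge\delta^2/(2c_0)$. Since $G_C=W+V$, (2) shows that these arrays contribute at most $(n+1)^ce^{-n\delta^2/(2c_0)}e^{-nW(\mathbf Q)}$.

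Use as coordinates on the fibre the $d$ counts $nQ_l'(z)$ with $l\notin C\cup\{i'\}$ and $z\ne y$. A step $\mathbf v/n$ changes only the coordinate $(i,x)$, and changes it by one. Let $u\in\mathbb Z^{d-1}$ denote the other coordinates, and let $u^\circ$ be their value at an empirical array minimizing $V$ on the fibre. By (3),
$$nV(\mathbf Q')\ge\|u-u^\circ\|^2/(2c_0n).$$
For fixed $u$, the quantity $nW$ increases by at least $\gamma$ per step inside $\mathcal N$. So the arrays in $\mathcal N$ contribute at most
$$cn^{-d/2}\,\frac{e^{-nW(\mathbf Q)}}{1-e^{-\gamma}}\sum_{u\in\mathbb Z^{d-1}}e^{-\|u-u^\circ\|^2/(2c_0n)}\le cn^{-1/2}e^{-nW(\mathbf Q)}.\qquad\square$$

**Lemma 2.** For $C\ne B$, $t\in\mathbb R$, $a\ge1$ and $K\ge0$,
$$\mathbb P\big(|S_C-t|\le a(1+|\xi_n|^2),\ |\xi_n|\ge K\big)\le\frac{ca}{(1+K^2)\sqrt n},$$
with $c$ locally uniform in $\theta$.

*Proof.* Put $\Xi=1+|\xi_n|^2$. Split the $n$ columns into two halves, with contributions $\xi'$ and $\xi''$ to $\xi_n$. Then $\Xi^2\le c(1+|\xi'|^4+|\xi''|^4)$. Given either half, Berry–Esseen applied to the other half shows that $S_C$ lies in a given unit interval $I$ with probability at most $c/\sqrt n$. Hence $\mathbb E[\Xi^2;S_C\in I]\le c/\sqrt n$.

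On the event in question, $|S_C-t|\in[i,i+1)$ forces $\Xi\ge\max(1+K^2,i/a)$. The probability is therefore at most $cn^{-1/2}\sum_{i\ge0}\max(1+K^2,i/a)^{-2}$, which gives the bound. $\square$

### Proof of Theorem 1

By Berry–Esseen,
$$\sup_z|\mathbb P(S\le nG+\sqrt nz)-F(z)|\le c/\sqrt n.\tag{4}$$
Put $t=\log(1/(\beta\sqrt n))=nG+\sqrt nz_n(\beta)$. We may assume that $n$ is large.

**(a)** If $\beta>n^{-1/2}$, then $z_n(\beta)<-\sqrt nG$ and the claim is trivial. Otherwise, for each active $C$,
$$\mathbb P(\phi=B,\ S_C\le t)\le e^t\mathbb Q_C(\phi=B)\le n^{-1/2}.$$
So $\zeta\ge1-\mathbb P(\phi=B)-\beta\ge\mathbb P(S\le t)-c/\sqrt n$. Now apply (4).

**(b)** First, active sets have size $T$. To see this, suppose $|C|<T$. At least two rows of $\mathbf P$ outside $C$ differ from $R_C$. Since $\Gamma_I(\mathbf P)=\min_{R'}\sum_{l\in I}D(P_l\|R')$, adding either row to $C$ strictly decreases $G_C(\mathbf P)$. At most one of the two enlarged sets is $B$, so $C$ is not active.

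Next we check (3) for $V=V_{BC}$ with $C$ active. Take $\mathbf Q,\mathbf Q'$ in one fibre, and put $s^2=V(\mathbf Q)+V(\mathbf Q')$. The rows of $\mathbf Q-\mathbf Q'$ sum to zero, and those in $C$ vanish. By Pinsker's inequality, its rows outside $B$ agree up to $O(s)$, and so do its rows in $B\setminus C$. Since $C\setminus B\ne\emptyset$, all rows outside $B$ are $O(s)$. The rows in $B\setminus C$ then sum to $O(s)$, so each is $O(s)$. This proves (3).

Condition (U) gives $V_{BC}(\mathbf P)=0$, so Lemma 1 applies. By Taylor's theorem, $n(G_C-V_{BC})(\mathbf Q)=S_C+O(|\xi_n|^2)$ near $\mathbf P$. Thus, for $\mathbf Q$ in a fixed neighbourhood of $\mathbf P$,
$$S>\log\frac1{\beta\sqrt n}+c(1+|\xi_n|^2)\quad\Longrightarrow\quad B\text{ beats every active }C.\tag{5}$$

Choose $\delta>0$ with $G_C(\mathbf P)>G+2\delta$ for all inactive $C\ne B$. If $t>n(G+\delta)$, the claim is trivial. Otherwise, the bound $p_C[G_C]\le(n+1)^ce^{-nG_C(\mathbf Q)}$ shows that $B$ beats every inactive $C$ when $\mathbf Q$ is near $\mathbf P$. The probability that $\mathbf Q$ leaves a fixed neighbourhood of $\mathbf P$ is exponentially small. So (5), Lemma 2 and (4) prove (b).

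**(c)** For each set $B'$ of size $T$, replace $V_{B'C}$ by $\|\mathbf Q-\mathbf P^{B'}\|^2$, where $\mathbf P^{B'}$ is the true array with the outliers at $B'$. This function satisfies (3), and the proof of (b) applies.

Finally, $F$ is continuous, and $-\log(1-F)$ is convex by Prékopa's theorem. The latter function tends to $0$ at $-\infty$ and is positive at $L$. Hence $|F(L+x)-\varepsilon|\ge|x|/c$ for small $x$. Inverting (a)–(c) gives the expansion. $\square$

For $T=1$, compactness makes Lemma 1 (with $W=G_j-G_1$) and (5) uniform over compact sets of $\theta$. We use this in Section 6.

### Proof of Proposition 1

Near $\mathbf P$, the test $\psi_{n,\lambda}$ rejects exactly when $\min_{j\ge2}G_j\le\lambda$, and $nG_j=S_j+O(|\xi_n|^2)$. By Lemma 2 and (4), the condition $\zeta\le\varepsilon$ forces $\lambda\le\lambda_n:=G+L/\sqrt n+c/n$. The error is nonincreasing in $\lambda$, so it suffices to treat $\lambda_n$.

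The functionals $\ell_2,\dots,\ell_M$ are linearly independent. So there is an array $\mathbf Q^*$, as close to $\mathbf P$ as we wish, with
$$G_1(\mathbf Q^*)<G=G_2(\mathbf Q^*)<G_j(\mathbf Q^*)\quad(j\ge3).$$
Take $\mathbf v$ as in Lemma 1 for $C=\{2\}$, so that $\partial_{\mathbf v}G_2(\mathbf Q^*)>0$. In a small ball about $\mathbf Q^*$ and for large $n$, the test outputs $1$ whenever $G_2>\lambda_n$.

Every lattice line in direction $\mathbf v$ that passes sufficiently close to $\mathbf Q^*$ contains an empirical array in this ball with $\lambda_n<G_2\le\lambda_n+c/n$. Every $2$-fibre passing sufficiently close to $\mathbf Q^*$ contains at least $n^{d-1}/c$ such lines. In both statements "sufficiently close" is independent of $n$.

Now take $\mathrm H_2$ with outlier law $Q_2^*$ and nominal law $\bar Q^*_{[M]\setminus\{2\}}$. The observed fibre is of this kind with probability tending to one. By (2), the misclassification probability is at least $c^{-1}n^{d/2-1}e^{-n\lambda_n}$. By Theorem 1, $\beta_n^*\asymp n^{-1/2}e^{-n\lambda_n}$. $\square$

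## 4. Analysis at the decision boundary

From now on $T=1$. The function $F$ is smooth in $(z,v_1,v_2)$ with positive $z$-derivative, so $L$ is smooth in $\theta$. The quantities $f,\mu,\kappa,\Pi$ are continuous in $\theta$.

Let $\theta_n\to\theta$ with $\theta$ non-lattice. The objects $\mathbb P,\mathbb Q_j,S_j,S,\xi_n$ refer to $\theta_n$, and the Gaussian objects refer to $\theta$. Let $J_n$ be the least index minimizing $S_j$; it is a function of $\xi_n$. Put
$$t_n=nG(\theta_n)+\sqrt nL(\theta_n)+\kappa .$$

We write $g_n\rightsquigarrow g$ if, for $\mathbb P_*$-almost every $\xi$, we have $g_n(x_n)\to g(\xi)$ whenever $x_n\to\xi$, also along subsequences. For example, $J_n\rightsquigarrow J$. For functions of $(s,\xi)$ we use the same notation, with the measure $ds\otimes\mathbb P_*$.

The next lemma is a local limit theorem of Stone's type, proved by the smoothing method in [16, Chapter 10].

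**Lemma 3.** Let $u_n=nG(\theta_n)+\sqrt n(L+o(1))$. If $\Phi_n\rightsquigarrow\Phi$ and $|\Phi_n(s,\xi)|\le c/(1+s^2)$, then
$$\sqrt n\,\mathbb E\,\Phi_n(S-u_n,\xi_n)\to f\int\mathbb E_*\Phi(s,\xi)\,ds.$$

*Proof.* Let $\nu_j$ be the law of $\xi$ given $\ell_j=L$, multiplied by the density of $\ell_j$ at $L$. Then $f\,\mathbb P_*=\sum_j\nu_j|_{\mathcal F_j}$. Put
$$\omega(s)=\frac{s-\sin s}{s^3}=\int\hat\omega(a)e^{ias}da,\qquad\hat\omega(a)=\tfrac14(1-|a|)_+^2 .$$
Note that $\omega(s)\asymp1/(1+s^2)$.

Fix $j$, and weight the law of $(S_j-u_n,\xi_n)$ by $\sqrt n\,\omega(s)$. The Fourier transform of this finite measure at $(a,y)$ is
$$\int\hat\omega(b/\sqrt n-a)\ \mathbb E\exp\big(ib(S_j-u_n)/\sqrt n+i\langle y,\xi_n\rangle\big)\,db .$$
The modulus of the expectation is the $n$th power of the modulus of a one-column characteristic function. For $|b|\le\delta\sqrt n$ with $\delta$ small, a second-order expansion bounds it by $ce^{-b^2/c}$. For $\delta\sqrt n\le|b|\le(|a|+1)\sqrt n$, it is exponentially small by the non-lattice condition and continuity. For larger $|b|$ the integrand vanishes.

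By the central limit theorem and dominated convergence, the transform tends to
$$\hat\omega(-a)\int\mathbb Ee^{ib(\ell_j(\xi)-L)+i\langle y,\xi\rangle}db=2\pi\hat\omega(-a)\int e^{i\langle y,\xi\rangle}d\nu_j .$$
This is the transform of $\omega(s)ds\otimes\nu_j$, so the measures converge weakly.

Apply extended continuous mapping to the bounded functions $1\{J_n=j\}\Phi_n/\omega$. They converge in the required sense, $ds\otimes\nu_j$-almost everywhere, to $1_{\mathcal F_j}\Phi/\omega$. Summing over $j$ finishes the proof. $\square$

**Lemma 4.** Suppose that $g_n\rightsquigarrow g$ and $|g_n(\xi)|\le c(1+|\xi|^2)$.

(i) $\mathbb P(S\le t_n+g_n(\xi_n))=\varepsilon+(f\,\mathbb E_*g+o(1))/\sqrt n$.

(ii) If $\chi_n$ are functions of the data with $0\le\chi_n\le1$ and $\mathbb E\chi_n\ge1-\varepsilon-o(n^{-1/2})$, then
$$\liminf_n\sqrt n\,e^{t_n}\,\mathbb E\big[\chi_ne^{g_n(\xi_n)-S}\big]\ge f\,e^{\mathbb E_*g}.$$

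*Proof.* (i) Put $u_n=t_n-\kappa$. Apply Lemma 3 to $1\{|\xi|\le K\}(1\{s\le g_n\}-1\{s\le0\})$. Bound the part $|\xi_n|>K$ by Lemma 2, and let $K\to\infty$. This gives
$$\sqrt n\,[\mathbb P(S\le u_n+g_n(\xi_n))-\mathbb P(S\le u_n)]\to f\,\mathbb E_*g.\tag{6}$$
Since (6) also applies to $g_n+\kappa$, it remains to prove that
$$\mathbb P(S\le u_n)=\varepsilon-f\kappa/\sqrt n+o(n^{-1/2}).\tag{7}$$

For $y\in\mathbb R^M$ put $S^y=\min_j(S_j+\sum_{l\ne j}y_l)$. The difference $S-S^y$ is a function of $\xi_n$. It is bounded by $\sum|y_l|$, and $S-S^y\rightsquigarrow-\sum_{l\ne J}y_l$.

Let $Y_1,\dots,Y_M$ be i.i.d. and independent of the data, with density proportional to $(\sin(\delta y)/y)^6$. They have mean zero and finite fourth moment, and their characteristic function vanishes outside $[-6\delta,6\delta]$. Apply (6) for each $y$ and average over $Y$, using Lemma 2 for domination. Since $\mathbb EY_l=0$,
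$$\mathbb P(S^Y\le u_n)=\mathbb P(S\le u_n)+o(n^{-1/2}).$$

In the following expansion, all parameters are evaluated at $\theta_n$. Let $\varphi_l$ be the $N(0,v_l)$ density. For small fixed $\delta$, Taylor expansion shows that the characteristic function of $N_l(\xi_n)+Y_l/\sqrt n$ equals
$$e^{-v_lb^2/2}\Big(1+\frac{\tau_l(ib)^3}{6\sqrt n}\Big)+O\big(n^{-1}(b^2+b^6)e^{-b^2/c}\big)$$
for $|b|\le6\delta\sqrt n$. It vanishes for larger $|b|$.

By Fourier inversion, the density of this variable is $\varphi_l-\tau_l\varphi_l'''/(6\sqrt n)+O(1/n)$ uniformly. Its mass outside $[-n^{1/4},n^{1/4}]$ is $O(1/n)$ by the fourth-moment bound. So the error in the density is $O(n^{-3/4})$ in $L^1$.

These $M$ variables are independent. With $\varphi=\prod_l\varphi_l$ and $\Omega=\{x:\sum_{l\ne j}x_l>L\text{ for all }j\ge2\}$, we obtain
$$\mathbb P(S^Y\le u_n)=\varepsilon+\frac1{6\sqrt n}\sum_l\tau_l\int_\Omega\partial_l^3\varphi+o(n^{-1/2}).$$
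Integrating once in $x_l$ leaves one boundary term for each face $j\ne l$:
$$\int_\Omega\partial_l^3\varphi=-f\,\mathbb E_*\big[1\{J\ne l\}(N_l^2-v_l)/v_l^2\big].$$
By continuity in $\theta$, this proves (7).

(ii) After subtracting a constant from $g_n$, we may assume that $\mathbb E_*g=0$. Put $X=S-t_n-g_n(\xi_n)$. The Neyman–Pearson inequality $(\chi_n-1\{X>0\})(e^{-X}-1)\ge0$ gives
$$\mathbb E[\chi_ne^{-X}]\ge\mathbb E[e^{-X};X>0]+\mathbb E\chi_n-\mathbb P(X>0).$$
By (i), $\mathbb E\chi_n-\mathbb P(X>0)\ge-o(n^{-1/2})$. By Lemma 3,
$$\sqrt n\,\mathbb E[e^{-X};X>0,\ |\xi_n|\le K]\to f\,\mathbb P_*(|\xi|\le K).$$
Let $K\to\infty$. $\square$

### The least favourable local law

For $h\in\mathcal H$ put $\Lambda_h(\xi)=\langle h,U\xi\rangle-|h|^2/2$. With $\Delta=\prod_i\sigma_i$, define
$$g^{(0)}=\Lambda_\mu,\qquad g^{(1)}=-\log\Delta+\tfrac12|U\xi|^2-\tfrac12|(U\xi-\mu)^\perp|^2-\tfrac12|\xi^\parallel|^2 .$$
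The next lemma will show that one local law, with parameter $\mu$, is least favourable. The mechanism is analogous to the covariance criterion for simple e-variables in [17].

**Lemma 5.** We have $\mathbb E_*g^{(0)}=\frac12|\mu|^2$, $\mathbb E_*g^{(1)}=\frac12|\mu|^2+\Pi$ and $\Pi>0$. Moreover, for $g\in\{g^{(0)},g^{(1)}\}$, every $h$ and every $j\ge2$,
$$\mathbb E_*[e^{\Lambda_h-g}\mid J=j]\le1.\tag{8}$$

*Proof.* Since $mR=\sum_{l\ne j}P_l$, Cauchy–Schwarz gives
$$\frac{\big(\sum_{l\ne j}\xi_l(x)\big)^2}{mR(x)}\le\sum_{l\ne j}\frac{\xi_l(x)^2}{P_l(x)}.$$
So $U_j:\mathcal E\to\mathcal H$ is a contraction. It preserves the norm of $(a,p,\dots,p)$ only if $a/A=p/P$. These arrays form a space of dimension $k-2<r$. Hence some $\sigma_i<1$, and $\Pi>0$.

By Prékopa's theorem, the function
$$y\mapsto\log\int_{\mathcal F_j}e^{-|\xi-y|^2/2}d\xi=\log\mathbb E_*[e^{\langle y,\xi\rangle}\mid J=j]-\tfrac12|y|^2+\text{const}$$
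is concave on $\mathcal E$, so it lies below its tangent at $0$. By symmetry, $\mathbb E_*[U\xi\mid J=j]=\mu$. Evaluating the tangent inequality at $U_j^*y$ and using the contraction property, we get
$$\mathbb E_*\big[e^{\langle y,U\xi-\mu\rangle-|y|^2/2}\mid J=j\big]\le1\qquad(y\in\mathcal H).\tag{9}$$
With $y=h-\mu$, this is (8) for $g^{(0)}$.

For $g^{(1)}$ take $y=(h-\mu)^\perp$. Then
$$\Lambda_h-g^{(1)}=\Big[\log\Delta+\tfrac12|\xi^\parallel|^2-\tfrac12|(U\xi-h)^\parallel|^2\Big]+\Big[\langle y,U\xi-\mu\rangle-\tfrac12|y|^2\Big].$$
The face $\mathcal F_j$ is invariant under translation by $\mathcal E_0$. So, given $J=j$, the component $\xi^\parallel$ is standard Gaussian on $\mathcal E_0$ and independent of $\xi^\perp$.

The second bracket does not depend on $\xi^\parallel$. Averaging the exponential of the first bracket over $\xi^\parallel$ gives $1$, because $U:\mathcal E_0\to U\mathcal E_0$ has Jacobian $\Delta$. Now (9) gives (8).

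The two means follow from the identities
$$\mathbb E_*|U\xi|^2=|\mu|^2+\mathbb E_*|U\xi-\mu|^2,\qquad \mathbb E_*|\xi^\parallel|^2=r,$$
$$\mathbb E_*|(U\xi-\mu)^\parallel|^2=\sum_i\sigma_i^2+\mathbb E_*|(U(\xi^\perp)-\mu)^\parallel|^2.\qquad\square$$

Let $\mathbb Q_j^h$ be the law in $\mathrm H_j$ whose outlier and nominal laws are $(P,R)+h/\sqrt n$, where $(P,R)$ comes from $\theta_n$. Let $\mathbb P'$ be the law with array $\mathbf P(\theta_n)+\alpha/\sqrt n$. Expanding the logarithm gives
$$\log\frac{d\mathbb Q_j^h}{d\mathbb Q_j}\to\langle h,U_j\xi\rangle-\tfrac12|h|^2,\qquad\log\frac{d\mathbb P'}{d\mathbb P}\to\langle\alpha,\xi\rangle-\tfrac12|\alpha|^2 .\tag{10}$$
Precisely, the left sides are affine functions of $\xi_n$, and their coefficients converge locally uniformly in $h$ and $\alpha$.

For use below, fix $\mathbf e\in\mathcal E_1$ with $\ell_2(\mathbf e)=1$.

## 5. The converses

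Averaging a test over row permutations increases neither its error nor any $\zeta(\cdot|\theta')$. So assume that the test is symmetric, and let $\chi_n$ be its probability of outputting $1$ given the data.

Fix any outlier and nominal laws, and let $\tilde{\mathbb Q}_j$ be the corresponding law in $\mathrm H_j$. By symmetry, the misclassification probability equals $\sum_{j\ge2}\mathbb E_{\tilde{\mathbb Q}_j}\chi_n$. Thus
$$\operatorname{err}\ge\sum_{j\ge2}\mathbb E_{\tilde{\mathbb Q}_j}\chi_n.\tag{11}$$
It suffices to consider tests with $\operatorname{err}\le1/n$. Then $\zeta\le\varepsilon$ implies $\mathbb E\chi_n\ge1-\varepsilon-1/n$, as Lemma 4(ii) requires.

### The converse in Theorem 2

In (11) take $\tilde{\mathbb Q}_j=\mathbb Q_j^\mu$. Change measure to $\mathbb P$ and keep only the term $j=J_n$. This gives
$$\operatorname{err}\ge\mathbb E[\chi_ne^{g_n-S}],\qquad g_n=\log\frac{d\mathbb Q^\mu_{J_n}}{d\mathbb Q_{J_n}}\rightsquigarrow g^{(0)}.$$
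By Lemmas 4(ii) and 5, $\liminf\sqrt ne^{t_n}\operatorname{err}\ge fe^{|\mu|^2/2}$. Equivalently, $\log(1/\operatorname{err})\le\Psi_n(\theta_n)+o(1)$. $\square$

### Proof of Theorem 3(a)

Let $\rho'>\rho$ and $\beta_n=e^{\rho'-\Psi_n(\theta)}$. For $\vartheta\in\mathcal E_0$ define $\theta_n^\vartheta$ by
$$\mathbf P(\theta_n^\vartheta)=\mathbf P(\theta)+\frac{\vartheta}{\sqrt n}-\frac{\tfrac12\partial_\vartheta^2G+\partial_\vartheta L}{n}\,\mathbf e .$$
By Taylor's theorem, the values of $t_n$ and $\Psi_n$ at $\theta_n^\vartheta$ differ from their values at $\theta$ by $o(1)$. So, for each $\vartheta$, the test $\phi_{n,\beta_n}$ has false reject probability at most $\varepsilon$ at $\theta_n^\vartheta$ for large $n$.

Fix $H\ge1$, and let $\operatorname{avg}$ denote the uniform average over $|\vartheta|\le H$. Let $\bar{\mathbb P}$ and $\bar{\mathbb Q}_j$ be the averages of the laws $\mathbb P$ and $\mathbb Q_j^\mu$ built from $\theta_n^\vartheta$. Averaging (11) gives
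$$\beta_n\ge\operatorname{avg}_\vartheta\ \mathbb E_{\theta_n^\vartheta}\Big[\chi_n\sum_{j\ge2}\frac{d\bar{\mathbb Q}_j}{d\bar{\mathbb P}}\Big].$$

For fixed $\vartheta$, use the notation of Section 4 with $\theta_n=\theta_n^\vartheta$, and keep only $j=J_n$. By (10), this term is $e^{g_n-S}$, where $|g_n|\le c(1+|\xi|)$ and
$$g_n\rightsquigarrow g_{H,\vartheta}(\xi):=\log\frac{\int e^{\Lambda_{\mu+U\alpha}(\xi)}d\alpha}{\int e^{\langle\alpha,\xi\rangle-|\alpha|^2/2}d\alpha}.$$
Both integrals are over $\{\alpha\in\mathcal E_0:|\vartheta+\alpha|\le H\}$. Lemma 4(ii) and Fatou's lemma yield
$$e^{\rho'+|\mu|^2/2}\ge\operatorname{avg}_\vartheta\exp(\mathbb E_*g_{H,\vartheta}).$$

Write $\vartheta=Hy$ with $|y|<1$, and let $H\to\infty$. The domain of integration exhausts $\mathcal E_0$. Evaluating the two Gaussian integrals gives $g_{H,Hy}\to g^{(1)}$ pointwise.

The domain always contains the unit ball centered at $-y$, so $|g_{H,Hy}|\le c(1+|\xi|^2)$ uniformly in $H$ and $y$. Dominated convergence, Fatou's lemma and Lemma 5 now give $\rho'\ge\Pi$. Let $\rho'\downarrow\rho$. $\square$

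## 6. Achievability in Theorems 2 and 3

We prove the two statements together. Each test uses a sharply calibrated region $\mathcal D$, with the permutation test as a fallback. Fix $\eta>0$ and a large $K$, to be chosen later.

### The regions

*Tuned case.* Given $\theta_n\to\theta$, put $g=g^{(0)}$ and $\beta=\beta_n=e^{3\eta-\Psi_n(\theta_n)}$. Define
$$\mathcal D=\Big\{\|\xi_n\|\le K,\ \ S>\log\frac f{\beta\sqrt n}+g^{(0)}(\xi_n)+\eta\Big\}.$$

*Universal case.* Fix a compact set $\Theta$ of non-lattice pairs, and put $g=g^{(1)}$. Let $q(\xi)=\frac12|\xi|^2-\frac12|U\xi|^2$. The function
$$g^{(1)}+q=-\log\Delta+\tfrac12|\xi^\perp|^2-\tfrac12|(U\xi-\mu)^\perp|^2$$
is invariant under translation by $\mathcal E_0$. Define
$$\gamma_\theta(y)=(g^{(1)}+q)\big(y+(L-Z(y))\mathbf e\big).$$
This function does not depend on the choice of $\mathbf e$, is invariant under translation by $\mathcal E_1$, and equals $g^{(1)}+q$ on $\{Z=L\}$. It is locally bounded in $(\theta,y)$, and jointly continuous wherever the minimizing index $J$ is unique.

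Let $\hat\theta=(\bar Q_{\{2,\dots,M\}},Q_1)$ and $w=\sqrt n(\mathbf Q-\mathbf P(\hat\theta))$. For any $\beta$ and large $n$, define
$$\mathcal D=\Big\{\operatorname{dist}(\hat\theta,\Theta)\le n^{-1/4},\ \ \|w\|\le K,\ \ n\min_{j\ge2}G_j(\mathbf Q)>\log\frac{f(\hat\theta)}{\beta\sqrt n}+\gamma_{\hat\theta}(w)+\eta\Big\}.$$

To put this region in local form, take any $\theta_n\to\theta\in\Theta$. Then $w$ is a fixed linear function of $\xi_n$, and $\xi_n-w\in\mathcal E_1$. Also
$$nG_j(\mathbf Q)-S_j=n\sum_lD(Q_l\|P_l)-nD(Q_j\|P)-mnD(\bar Q_{[M]\setminus\{j\}}\|R).$$
The right side converges to $\frac12|\xi|^2-\frac12|U_j\xi|^2$ uniformly on bounded sets, and it is $O(|\xi_n|^2)$ for $\mathbf Q$ near $\mathbf P$.

Hence, in both cases, the last inequality defining $\mathcal D$ reads
$$S>u_n+g_n(\xi_n)+\eta,\qquad u_n=\log\frac{f(\theta)}{\beta\sqrt n},\qquad g_n\rightsquigarrow g,\tag{12}$$
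with $g_n$ uniformly bounded on bounded sets.

**The test.** Let $\mathcal D_i$ be $\mathcal D$ with rows $1$ and $i$ exchanged. Output the least $i$ such that the data lie in $\mathcal D_i$. If there is none, run $\phi^{\rm perm}_{n,\delta\beta}$, where $\delta=(1-e^{-\eta})/2$.

### The worst-case error

**Claim.** Fix $j\ge2$. Let $\tilde{\mathbb Q}_j\in\mathrm H_j$ have arbitrary outlier and nominal laws $(\tilde A_n,\tilde P_n)$. In the universal case, let $\beta_n$ also be arbitrary. Then
$$\limsup_n\tilde{\mathbb Q}_j(\mathcal D)/\beta_n\le e^{-\eta}/m .$$
If $\tilde A_n=\tilde P_n$ for all $n$, the limit is $0$.

*Proof.* On $\mathcal D$ we have $n(G_j-G_1)\ge\log(1/(\beta_n\sqrt n))-c_K$. By Lemma 1, $p_j[G_j-G_1]\le c_K\beta_n$ there. So $\mathcal D$ has conditional probability at most $c_K\beta_n$ on every $j$-fibre.

The fibre is specified by $U_j\mathbf Q=(Q_j,\bar Q_{[M]\setminus\{j\}})$. Put
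$$\mathcal D'=\mathcal D\cap\{\|U_j\mathbf Q-(\tilde A_n,\tilde P_n)\|\le H/\sqrt n\}.$$
By Chebyshev's inequality, $\tilde{\mathbb Q}_j(\mathcal D\setminus\mathcal D')\le c_K\beta_n/H^2$. It therefore suffices to prove the claim for $\mathcal D'$ with $H$ fixed. We pass to subsequences freely and assume that $\mathcal D'\ne\emptyset$.

In the universal case, let $\theta_n$ be the value of $\hat\theta$ at some point of $\mathcal D'$. We may assume that $\theta_n\to\theta\in\Theta$. The map $(P,A)\mapsto(P,R)$ is linear and injective, so $\hat\theta$ varies by only $O(n^{-1/2})$ on $\mathcal D'$.

Thus, in both cases, $\xi_n$ is bounded on $\mathcal D'$, and $\tilde{\mathbb Q}_j=\mathbb Q_j^{h_n}$ with $h_n$ bounded. Since $P\ne R$, this is incompatible with $\tilde A_n=\tilde P_n$ for large $n$. That proves the last assertion.

Put $z_n=(u_n-nG(\theta_n))/\sqrt n$. In the tuned case $z_n\to L$. In the universal case, $nG_i(\mathbf Q)=nG(\theta_n)+O(\sqrt n)$ on $\mathcal D'$ for all $i\ge2$, so $z_n$ is bounded above. There are two possibilities.

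- If $z_n\to-\infty$, then (2) gives $\tilde{\mathbb Q}_j(\mathcal D')\le(n+1)^ce^{-nG(\theta_n)+O(\sqrt n)}=o(\beta_n)$, and we are done.
- If $z_n$ is bounded, add $(z_n-L)\mathbf e/\sqrt n$ to $\mathbf P(\theta_n)$. This makes $z_n\to L$ and keeps $\xi_n$ and $h_n$ bounded.

So we may assume that $z_n\to L$, that $h_n\to h$, and that $|\xi_n|\le K'$ on $\mathcal D'$. By (12),
$$\tilde{\mathbb Q}_j(\mathcal D')\le e^{-u_n}\,\mathbb E\Big[e^{-(S-u_n)}\,e^{-(S_j-S)}\,\frac{d\mathbb Q_j^{h_n}}{d\mathbb Q_j};\ |\xi_n|\le K',\ S-u_n>g_n+\eta\Big].$$
Here $e^{-(S_j-S)}\le1$ is a function of $\xi_n$, and $e^{-(S_j-S)}\rightsquigarrow1\{J=j\}$. Also $e^{-u_n}=\beta_n\sqrt n/f$. Lemma 3, (10) and (8) give
$$\limsup_n\tilde{\mathbb Q}_j(\mathcal D')/\beta_n\le\mathbb E_*[1\{J=j\}e^{\Lambda_h-g-\eta}]\le e^{-\eta}/m.\qquad\square$$

Sum the claim over the $m$ wrong outputs and add the error of the fallback. The misclassification probability is then at most $(e^{-\eta}+\delta+o(1))\beta$. The false alarm probability is at most $(\delta+o(1))\beta$. The sequences in the claim were arbitrary, so $\operatorname{err}\le\beta$ for all large $n$. In the universal case this holds uniformly in $\beta$.

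### The false reject probability

In the universal case, take $\theta_n\to\theta\in\Theta$ with $\operatorname{dist}(\theta_n,\Theta)\le n^{-1/3}$, and put
$$\log(1/\beta_n)=\Psi_n(\theta_n)-\Pi(\theta_n)-3\eta.$$
By Lemma 5, in both cases
$$u_n=t_n-\mathbb E_*g-3\eta+o(1).$$

We treat an outlier in row $1$; the other rows are handled identically using $\mathcal D_i$. Discard the event $\|\xi_n\|>n^{1/5}$, which has probability $o(n^{-1/2})$. Outside it, the distance condition in the universal region holds for large $n$.

Let $\mathcal K$ be $\{\|\xi_n\|\le K\}$ in the tuned case and $\{\|w\|\le K\}$ in the universal case. Viewed as a subset of $\mathcal E$, its boundary is $\mathbb P_*$-null.

Rejection requires both that the data lie outside $\mathcal D$ and that the fallback rejects. By (12) and (5), it implies $S\le t_n+\tilde g_n(\xi_n)$, where
$$\tilde g_n=\begin{cases}g_n-\mathbb E_*g-2\eta+o(1)&\text{on }\mathcal K,\\ c_\eta(1+|\xi|^2)&\text{off }\mathcal K.\end{cases}$$
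The constant $c_\eta$ does not depend on $K$. Set $\tilde g_n=0$ on the discarded event.

Then $\tilde g_n$ satisfies the hypotheses of Lemma 4, with some limit $\tilde g$. As $K\to\infty$ we have $\mathbb E_*\tilde g\to-2\eta$. This convergence is uniform over compact sets of $\theta$, because $|g|\le c(1+|\xi|^2)$ and $\mathbb E_*|\xi|^4$ is locally bounded.

Choose $K$ so that $\mathbb E_*\tilde g\le-\eta$. Lemma 4(i) gives
$$\zeta\le\varepsilon-(f\eta-o(1))/\sqrt n<\varepsilon$$
for large $n$.

### Conclusion of the proofs

In the tuned case we have shown that $\log(1/\beta_n^*(\theta_n))\ge\Psi_n(\theta_n)-3\eta$ for large $n$. Since $\eta$ is arbitrary, Theorem 2 follows.

In the universal case, the rejection region shrinks as $\beta$ increases. By compactness there is therefore an $n_0(\Theta,\eta)$ such that, for $n\ge n_0$:

- $\operatorname{err}(\phi_{n,\beta})\le\beta$ for every $\beta$;
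- $\zeta(\phi_{n,\beta}|\theta')\le\varepsilon$ whenever $\operatorname{dist}(\theta',\Theta)\le n^{-1/3}$ and $\log(1/\beta)\le\Psi_n(\theta')-\Pi(\theta')-3\eta$.

By inner regularity of Lebesgue measure, there are increasing compact sets $\Theta_i$ of non-lattice pairs whose union has full measure. Choose strictly increasing integers $n_i\ge n_0(\Theta_i,1/i)$. Use the test for $(\Theta_i,1/i)$ when $n_i\le n<n_{i+1}$, and use the permutation test when $n<n_1$. Since $\Pi$ is continuous, this family has regret at most $\Pi(\theta)$ at every $\theta\in\bigcup_i\Theta_i$. This proves Theorem 3(b). $\square$
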